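\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\title{Stable and real-zero polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{15A15; 47A13, 32A10, 14P05}
\keywords{Determinantal representation; semi-stable polynomial; stability radius; sum of squares; real-zero polynomial.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fJ}{\mathfrak J}
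\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{abstract}
Let $p$ be a polynomial in $d$ variables, with $p(0)=1$, that does not vanish in the open unit polydisk. We ask whether
$$p=\det(I-KZ),$$
with $K$ a contraction of any size and $Z$ a diagonal matrix of coordinate variables. This is known for $d\le2$, and we show that it is false for every $d\ge3$. If $p$ has only finitely many zeros on the closed polydisk, all nonsingular, we prove that $K$ exists if and only if an explicit trigonometric polynomial is a sum of squares. This condition always holds for $d=3$ and can fail for $d=4$. It follows that, for every $d$, a generic polynomial has a representation in which $\|K\|$ is exactly the reciprocal of its stability radius.

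We also prove that every real-zero polynomial in any number of variables, however singular, divides a determinant $\det(I+x_1A_1+\cdots+x_dA_d)$ with Hermitian $A_j$.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial $p\in\C[z_1,\ldots,z_d]$ is called \emph{semi-stable} if it does not vanish in the open unit polydisk $\D^d$, and \emph{stable} if it does not vanish in $\cD^d$. For non-constant $p$ with $p(0)=1$, the \emph{stability radius} $s(p)$ is the largest $r$ such that $p$ has no zeros in $r\D^d$. We study representations
\begin{equation}\label{eq:repr}
p(z)=\det(I-KZ_n),\qquad Z_n=z_1I_{n_1}\oplus\cdots\oplus z_dI_{n_d},
\end{equation}
where $K$ is a square matrix of size $|n|=n_1+\cdots+n_d$. Such a representation is \emph{contractive} if $\|K\|\le1$. One always has $\|K\|\ge s(p)^{-1}$. By scaling, equality can be achieved for all $p$ if and only if every semi-stable $p$ with $p(0)=1$ has a contractive representation.

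Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov, and Woerdeman \cite[Theorem 2.1]{GKVVW}, extending work of Kummert \cite{Kummert}, proved that for $d=2$ equality can be achieved, with $n=\deg p$. For $d\ge3$ this size is too small \cite[Example 5.1]{GKVW}, and they asked whether a semi-stable polynomial has a contractive representation of \emph{some} size. They later obtained strictly contractive representations for a multiple of each stable polynomial \cite{GKVVW1}, and then for the stable polynomial itself \cite{GKVVW2}. Thus $\inf\|K\|=s(p)^{-1}$ for all $d$. The question that remained, whether the infimum is attained, concerns polynomials with zeros on the boundary of the polydisk.

We answer it in the negative for every $d\ge3$. Theorem \ref{thm:counter} gives a quartic in three variables with a single zero on $\cD^3$, a singular one, which has no contractive representation. On the positive side, our main result, Theorem \ref{main}, characterizes the existence of a contractive representation when the boundary zeros are finite in number and nonsingular. The criterion is a sum-of-squares condition. In three variables it always holds, and in four it can fail (Example \ref{ex:motzkin}). In any number of variables it shows that the norm $s(p)^{-1}$ is attained on an open dense set of polynomials of each multidegree (Theorem \ref{thm:generic}). We do not characterize the representable polynomials with singular or non-isolated boundary zeros.

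The second subject of \cite{GKVVW} is the class of \emph{real-zero} polynomials, that is, $p\in\R[x_1,\ldots,x_d]$ with $p(0)=1$ such that $t\mapsto p(tx)$ has only real zeros for each $x\in\R^d$. For $d=2$, such a polynomial equals $\det(I+x_1A_1+x_2A_2)$ with Hermitian, and even real symmetric, $A_j$ \cite{HV}. In general no power of $p$ need be of this form \cite{Branden}. Kummer \cite{Kummer} showed that some multiple of $p$ is, provided that the projective hypersurface of $p$ has no real singular points. Under the same hypothesis, Kummer and Netzer \cite{KN} recently established the generalized Lax conjecture, which asks in addition that the extra factor leave the hyperbolicity cone unchanged. That conjecture is false for singular hypersurfaces \cite{OpenAI}. In Section \ref{sec:RZ} we show that Kummer's theorem, in contrast, holds with no smoothness hypothesis.

\section{Contractive determinantal representations}

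Let $\cE=\sum_jz_j\,\partial/\partial z_j$. For a polynomial $p$ and an integer $N$, set
$$W_N=N|p|^2-2\re(\bar p\,\cE p).$$
On the torus $\T^d$, with $z_j=e^{i\theta_j}$, this is a real trigonometric polynomial in $\theta$.

\begin{thm}\label{main}
Let $p\in\C[z_1,\ldots,z_d]$, with $p(0)=1$, be semi-stable. Suppose that the set $\Gamma$ of its zeros in $\cD^d$ is finite and that $\nabla p\ne0$ at each point of $\Gamma$. Then $\Gamma\subset\T^d$, and the following are equivalent:
\begin{itemize}
\item[(i)] $p$ admits a representation \eqref{eq:repr} with $K$ a contraction;
\item[(ii)] for some $N$, $W_N$ is a sum of squares of real trigonometric polynomials;
\item[(iii)] for some $N$, the Taylor series of $W_N$ in $\theta$ at each point of $\Gamma$ is a sum of squares of real formal power series.
\end{itemize}
\end{thm}

As in \cite{GKVVW2}, we pass to noncommuting variables, but the lifting we use is different. Let $\cF=\C\langle z_1,\ldots,z_d\rangle$ be the free algebra and $\pi\colon\cF\to\C[z]$ the natural map. Elements of $\cF$ are evaluated on $d$-tuples $X$ of square matrices of a common size. We write $Z_n(X)=\bigoplus_jI_{n_j}\otimes X_j$ and identify a constant matrix $A$ with $A\otimes I$. By Lemma \ref{lem:lift} below, it suffices to find $F\in\cF$, with $\pi F=p$, that is invertible on all tuples of strict contractions.

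The idea is easiest to see when $p$ is stable. Then $\log p$ has an absolutely convergent Taylor series on $\cD^d$, which we lift to a noncommutative series $\Phi$. The series $e^\Phi$ is invertible on all tuples of contractions, with a uniformly bounded inverse. Hence the same is true of its truncations of high degree, and $\pi$ maps these truncations exactly to $p$. When $\Gamma\neq\emptyset$, we replace $e^\Phi$ by $Ge^\Phi$, where $G\in\cF$ has nonnegative real part and imitates $p$ to high order at $\Gamma$.

We will need five lemmata. The first is the known equality of the noncommutative structured singular value and its diagonal scaling bound; see \cite{BGH}. We include the short proof.

\begin{lem}\label{lem:scale}
If $I-AZ_n(X)$ is invertible for all tuples $X$ of contractive matrices, then $\|SAS^{-1}\|<1$ for some invertible matrix $S$ commuting with $Z_n$.
\end{lem}

\begin{proof}
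Write $Z_n=\sum_jz_jP_j$. Suppose that no Hermitian $D$ commuting with all $P_j$ satisfies both $D>0$ and $D-A^*DA>0$. By separation, there are $H_0,H\ge0$, not both zero, with $P_j(H_0+H-AHA^*)P_j=0$ for all $j$. Then $H\neq0$. Write $H=YY^*$ with $Y$ square. Since $P_jHP_j\le P_jAHA^*P_j$, there are contractions $X_j$ with $P_jY=P_jAYX_j^T$. Summing over $j$, we see that $Y$, viewed as a vector, is fixed by $Z_n(X)A$. Thus $I-AZ_n(X)$ is singular, a contradiction. So $D$ exists, and we take $S=D^{1/2}$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $F\in\cF$, with $F(0)=1$, be invertible on all tuples of strictly contractive matrices. Then $\pi F$ has a contractive representation.
\end{lem}

\begin{proof}
A word $z_{i_1}\cdots z_{i_k}$ equals $e_1^TZ(I-JZ)^{-1}e_k$, where $Z$ is diagonal with entries $z_{i_1},\ldots,z_{i_k}$ and $J$ is the upper shift. Taking direct sums and permuting the coordinates, we obtain $1-F=cZ_n(I-JZ_n)^{-1}b$, with a row $c$, a column $b$, and $JZ_n$ nilpotent. With $A=J+bc$, we have $\det(I-AZ_n(X))=\det F(X)$ for all $X$. Apply Lemma \ref{lem:scale} to $rA$, where $0<r<1$. It gives $K_r$ with $\|K_r\|<1/r$ and $\det(I-K_rZ_n)=\pi F$. Any limit point of $K_r$ as $r\uparrow1$ is the required contraction.
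\end{proof}

For the rest of the section, $p$ satisfies the hypotheses of Theorem \ref{main}. If a point of $\Gamma$ had $|z_j|<1$, then by Hurwitz's theorem $p$ would vanish on the whole disk through that point in the $j$-th direction. Hence $\Gamma\subset\T^d$. Let $\fm\subset\C[z]$ be the ideal of $\Gamma$, so that $\fm^M$ consists of the polynomials vanishing to order at least $M$ on $\Gamma$. Linear maps are applied to columns entrywise.

\begin{lem}\label{lem:jets}
Assume {\rm(iii)} and $\Gamma\ne\emptyset$. There is $M\ge2$ with the following property. For every $L\ge M$, there are columns $v_0,v_1,\ldots,v_d$ over the finite-dimensional algebra $\cA=\C[z]/((p)+\fm^L)$ such that the entries of each of $v_1,\ldots,v_d$ span $\cA$, the span of the entries of $v_0$ contains $\fm^M\cA$, and
\begin{equation}\label{eq:jets}
\sum_{j=1}^d\|\lambda(z_jv_j)\|^2=\|\lambda(v_0)\|^2+\sum_{j=1}^d\|\lambda(v_j)\|^2
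\end{equation}
for every $k$ and every linear map $\lambda\colon\cA\to\C^k$.
\end{lem}

\begin{proof}
On $\T^d$, the function $\rho=\prod_{\zeta\in\Gamma}\|z-\zeta\|^2$ vanishes wherever $|p|^2$ does. By the real Nullstellensatz \cite[Chapter 4]{BCR}, $\rho^M+\sigma=h|p|^2$ on $\T^d$ for some even $M\ge2$ and some real trigonometric polynomials $h$ and $\sigma$, where $\sigma$ is a sum of squares. For an integer $N'>\max h$, we get
\begin{equation}\label{eq:slack}
W_{N+N'}=W_N+(N'-h)|p|^2+\sigma+\rho^M\quad\text{on }\T^d.
\end{equation}

Fix $\zeta\in\Gamma$ and put $y=z-\zeta$. Restriction to the torus maps $\C[[y]]$ isomorphically onto the ring of complex formal series in $\theta$. Its kernel on $\C[[y,\bar y]]$ is generated by the elements $1-|z_j|^2$. By (iii) and \eqref{eq:slack}, we therefore have in $\C[[y,\bar y]]$
\begin{equation}\label{eq:local}
W_{N+N'}=\sum_i|s_i|^2+\sum_{j=1}^d(1-|z_j|^2)a_j,
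\end{equation}
with $s_i\in\C[[y]]$ and Hermitian series $a_j$. The term $\rho^M$ allows us to include among the $s_i$ a unit multiple of each monomial $y^\alpha$ with $|\alpha|=M$.

We claim that $a_j(\zeta)>0$. Put $c_j=\zeta_j\,\partial_jp(\zeta)$. All $s_i$ vanish at $\zeta$, so differentiating \eqref{eq:local} in $z_j$ gives $a_j(\zeta)=c_j\,\overline{(c_1+\cdots+c_d)}$. Choose $l$ with $c_l\ne0$. For $j\ne l$, set $z_j=\zeta_je^{-w}$ and $z_l=\zeta_le^{-\varphi}$, keep the other variables at $\zeta$, and solve $p=0$ for $\varphi=\varphi(w)$. Since $\zeta$ is isolated in $\Gamma$, we have $\re\varphi(w)<0$ for all small $w\ne0$ with $\re w\ge0$. The leading term of $\varphi$ must then be a negative multiple of $w$. Thus $c_j/c_l=-\varphi'(0)>0$, and the claim follows.

Now multiply \eqref{eq:local} by $\kappa=\sum_{|\alpha|<L}R^{2|\alpha|}|y^\alpha|^2$. Consider the matrix of coefficients of $y^\alpha\bar y^\beta$, $|\alpha|,|\beta|<L$, in $\kappa a_j$. After the substitution $y\mapsto y/R$, it tends to $a_j(\zeta)I$ as $R\to\infty$. So for large $R$ it is positive definite, and, modulo terms of degree at least $L$ in $y$ or in $\bar y$, we have $\kappa a_j=\|v_j\|^2$, where the entries of $v_j$ form a basis of the polynomials of degree less than $L$. Also $\kappa\sum|s_i|^2=\|v_0\|^2$, where $v_0$ has the entries $R^{|\alpha|}y^\alpha s_i$.

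Let $\cA_\zeta$ be the local factor of $\cA$ at $\zeta$. Since $W_{N+N'}$ lies in the ideal $(p,\bar p)$, we obtain $\|v_0\|^2+\sum_j(1-|z_j|^2)\|v_j\|^2=0$ in $\cA_\zeta\otimes\overline{\cA_\zeta}$. The entries of $v_0$ span the ideal of $\cA_\zeta$ generated by the $s_i$. Stacking the columns obtained for the different $\zeta$, and using $\cA=\bigoplus_\zeta\cA_\zeta$, completes the proof.
\end{proof}

Fix this $M$ (take $M=2$ if $\Gamma=\emptyset$), and let $\fJ=\pi^{-1}(\fm^M)$. This is a two-sided ideal of finite codimension in $\cF$. It is important that $\fJ$ does not depend on $L$.

\begin{lem}\label{lem:G}
Assume {\rm(iii)}. For every $L\ge M$, there is $G\in\cF$ such that $\pi G\in(p)+\fm^L$ and, for each $Q\in\fJ$,
\begin{equation}\label{eq:dom}
\|Q(U)\xi\|^2+\|Q(U)^*\xi\|^2\le C_Q\re\langle G(U)\xi,\xi\rangle
\end{equation}
for all tuples $U$ of unitary matrices and all vectors $\xi$, with a constant $C_Q>0$.
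\end{lem}

\begin{proof}
If $\Gamma=\emptyset$, take $G=1$. Otherwise we use a lurking contraction argument, as in \cite{GKVVW1}, but on jets. Let $v$ be the column obtained by stacking $v_1,\ldots,v_d$, and let $n_j$ be the length of $v_j$. By \eqref{eq:jets}, the rule
$$\begin{bmatrix}A&B\\ C&D\end{bmatrix}\begin{bmatrix}\lambda(Z_nv)\\ \lambda(1)\end{bmatrix}=\begin{bmatrix}\lambda(v)\\ \lambda(1)\end{bmatrix},\qquad\lambda\in\cA^*,$$
defines a contraction on a subspace $\mathcal S$ of $\C^{|n|}\oplus\C$. We extend it by zero on $\mathcal S^\perp$.

Let $X$ be a tuple of $k\times k$ contractions, and suppose that
\begin{equation}\label{eq:system}
x=AZ_n(X)x+B\xi,\qquad\xi'=CZ_n(X)x+D\xi.
\end{equation}
Write $(Z_n(X)x,\xi)=(\lambda(Z_nv),\lambda(1))+\eta$, with $\lambda\colon\cA\to\C^k$ linear and $\eta\perp\mathcal S\otimes\C^k$. Then $x=\lambda(v)$ and $\xi'=\lambda(1)$. By \eqref{eq:jets},
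$$\|\eta\|^2+\|\lambda(v_0)\|^2\le\|\xi\|^2-\|\xi'\|^2=:\delta^2.$$
The components of $\eta$ are $X_j\lambda(v_j)-\lambda(z_jv_j)$ and $\xi-\lambda(1)$. The spanning properties in Lemma \ref{lem:jets} now give
\begin{equation}\label{eq:approx}
X_j\lambda(a)-\lambda(z_ja)=O(\delta)\quad(a\in\cA),\qquad\lambda(a)=O(\delta)\quad(a\in\fm^M\cA).
\end{equation}
Here and below, the implied constants are independent of $k$, $X$, $x$, and $\xi$. By induction on the length of a word,
\begin{equation}\label{eq:words}
Q(X)\xi-\lambda(\pi Q)=O(\delta),\qquad Q\in\cF.
\end{equation}

If $\xi=0$, then $\delta=0$, so $\lambda=0$ by \eqref{eq:words}, and $x=0$. Hence $I-AZ_n(X)$ is always invertible. By Lemma \ref{lem:scale}, the Neumann series of $R=(I-AZ_n)^{-1}$ converges uniformly on tuples of contractions. Put $f=D+CZ_nRB$, so that \eqref{eq:system} is solvable for every $\xi$, with $\xi'=f(X)\xi$. Over $\cA$, the matrix $I-AZ_n$ is invertible, $v=AZ_nv+B$, and $CZ_nv+D=1$. Therefore $f=1$ in $\cA$.

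Now let $X=U$ be unitary. The elements $z_j$ are invertible in $\cA$, and \eqref{eq:approx} gives $U_j^*\lambda(a)-\lambda(z_j^{-1}a)=O(\delta)$. So \eqref{eq:words} also holds for polynomials in the $U_j$ and the $U_j^*$. If $Q\in\fJ$ and $q=\pi Q$, then both $q(z)$ and $\overline{q(1/\bar z)}$ vanish to order at least $M$ on $\Gamma\subset\T^d$. Hence $Q(U)\xi$ and $Q(U)^*\xi$ are $O(\delta)$. Since $\delta^2\le2\re\langle\xi-\xi',\xi\rangle$, this proves \eqref{eq:dom} with $1-f$ in place of $G$.

It remains to replace $1-f$ by a polynomial. Choose a matrix $R_0$ over $\cF$ whose image under $\pi$ inverts $I-AZ_n$ modulo $\fm^L$. Put $E_1=I-R_0(I-AZ_n)$ and $E_2=I-(I-AZ_n)R_0$. Their entries lie in $\pi^{-1}(\fm^L)\subseteq\fJ$, and
$$R=R_0+E_1R_0+E_1RE_2.$$
Replace the last $R$ by a partial sum $R'$ of its Neumann series, and substitute the result for $R$ in $1-f$. This gives $G\in\cF$ with
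$$G-(1-f)=(CZ_nE_1)(R-R')(E_2B).$$
In particular, $\pi G=0$ in $\cA$. The two outer factors have entries in $\fJ$ and do not depend on $R'$. By the estimate already proved, if the partial sum is long enough, then $\re G(U)\ge\frac12\re(I-f(U))$ for all unitary $U$. This yields \eqref{eq:dom}.
\end{proof}

Let $\cB_m$ be the Banach algebra of series $T=\sum_wt_ww$, indexed by the words $w$ in $z_1,\ldots,z_d$, with $\|T\|_m=\sum_w(1+|w|)^m|t_w|<\infty$. For a tuple $X$ of contractions, $\|T(X)\|\le\|T\|_0$.

\begin{lem}\label{lem:Lambda}
There are a finite set $\mathcal Q\subset\fJ$ and a bounded finite-rank operator $\Lambda$ on $\cB_{2M}$ such that every $T\in\ker\Lambda$ can be written as
$$T=\sum_{Q,Q'\in\mathcal Q}Q\,T_{Q,Q'}\,Q',\qquad\|T_{Q,Q'}\|_0\le\mathrm{const}\cdot\|T\|_{2M}.$$
\end{lem}

\begin{proof}
Let $\Pi$ be the projection of $\cF$ along $\fJ$ onto a complementary subspace $E$, which is finite-dimensional. For a word $w$, the vector $\Pi w$ depends linearly on the derivatives of $\pi w$ of order less than $M$ at the points of $\Gamma\subset\T^d$. So $\|\Pi w\|=O((1+|w|)^{M-1})$. Let $\mathcal Q$ be a basis of the span of the elements $(I-\Pi)1$, $(I-\Pi)(z_je)$, and $(I-\Pi)(ez_j)$, where $e\in E$.

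For $w=z_{i_1}\cdots z_{i_k}$, put $w_l=z_{i_{l+1}}\cdots z_{i_k}$, with $w_k=1$. Since $\fJ$ is an ideal, a telescoping sum gives
$$w=\Pi w+w\,(I-\Pi)1+\sum_{l=1}^kz_{i_1}\cdots z_{i_{l-1}}\,(I-\Pi)(z_{i_l}\Pi w_l).$$
Thus $T=\Pi T+\sum_{Q'}(R_{Q'}T)Q'$, where the linear maps $R_{Q'}\colon\cB_{m+M}\to\cB_m$ are bounded for every $m\ge0$. Symmetrically, $T=\Pi T+\sum_QQ(L_QT)$, with the same bounds. Apply the second identity to each $R_{Q'}T$, and take
$$\Lambda T=\Pi T+\sum_{Q'}(\Pi R_{Q'}T)Q',\qquad T_{Q,Q'}=L_QR_{Q'}T.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Let $z\in\T^d$, $p(z)\ne0$, and $T=KZ_n$. Then $\cE p/p=-\tr T(I-T)^{-1}$, whence
\begin{equation}\label{eq:trace}
W_{|n|}=|p|^2\tr\big[(I-T^*)^{-1}(I-T^*T)(I-T)^{-1}\big].
\end{equation}
The right-hand side is the sum of the squared moduli of the entries of the polynomial matrix $(I-K^*K)^{1/2}Z_n\adj(I-KZ_n)$.

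(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Put $k=2M+d$ and $L=2M(k+1)+2$. Take $G$ from Lemma \ref{lem:G}, and let $g=\pi G$.

{\em Claim:} $p=ge^\phi$, where $\phi=\sum_\alpha\phi_\alpha z^\alpha$ and $\sum_\alpha(1+|\alpha|)^{2M}|\phi_\alpha|<\infty$.

{\em Proof of claim}. If $\Gamma=\emptyset$, then $g=1$ and the claim is clear. Otherwise, let $q_i$ be generators of $\fm^M$. By \eqref{eq:dom}, $\re g\ge c\sum|q_i|^2$ on $\T^d$ for some $c>0$. The Poisson integral extends this inequality to $\cD^d$. Hence $\re g(0)>0$ and
$$|g(z)|\ge c'\dist(z,\Gamma)^{2M},\qquad z\in\cD^d,$$
with $c'>0$. Let $\zeta\in\Gamma$. Then $g(\zeta)=0$, and Harnack's inequality $\re g(t\zeta)\ge\frac{1-t}{1+t}\re g(0)$ shows that $\nabla g(\zeta)\ne0$. So in the congruence $g\equiv bp\pmod{\fm^L}$, the polynomial $b$ does not vanish on $\Gamma$. Inverting $b$ modulo $\fm^L$, we get $p=b_1g+e$, where $e\in\fm^L$ and $b_1$ is a polynomial that does not vanish on $\Gamma$.

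The derivatives of $e/g$ of order at most $k$ are $O(\dist(z,\Gamma)^{L-2M(k+1)})=O(\dist(z,\Gamma)^2)$ on $\cD^d$. Therefore $p/g=b_1+e/g$ extends to a zero-free $C^k$ function on $\cD^d$, holomorphic in $\D^d$. Its logarithm $\phi$ satisfies $\sum(1+|\alpha|)^{2k}|\phi_\alpha|^2<\infty$, and the claim follows from the Cauchy--Schwarz inequality.

Lift $\phi$ to $\Phi\in\cB_{2M}$ by choosing one word for each monomial, and put $F_\infty=Ge^\Phi$. Then $\pi F_\infty=p$. For $l$ at least the total degree of $p$, the truncation $F_l$ of $F_\infty$ to degree $l$ satisfies $\pi F_l=p$, and $F_l\to F_\infty$ in $\cB_{2M}$.

Consider the bounded finite-rank map $\Psi(T)=\Lambda(Te^{-\Phi})$ and the space $\mathcal N=\cF\cap\ker\pi$. The subspace $\Psi(\mathcal N)$ is closed, so it contains $\Psi(F_l-F_\infty)=\lim_{l'}\Psi(F_l-F_{l'})$. Using a linear right inverse of $\Psi\colon\mathcal N\to\Psi(\mathcal N)$, we find $N_l\in\mathcal N$ with $\Psi(N_l)=\Psi(F_l-F_\infty)$ and $N_l\to0$. Put $F=F_l-N_l\in\cF$. Then $\pi F=p$ and
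$$Fe^{-\Phi}=G+T,\qquad T\in\ker\Lambda,$$
where $\|T\|_{2M}\to0$ as $l\to\infty$. By Lemma \ref{lem:Lambda} and \eqref{eq:dom}, for large $l$ we have
$$|\langle T(U)\xi,\xi\rangle|\le\sum_{Q,Q'}\|T_{Q,Q'}\|_0\,\|Q(U)^*\xi\|\,\|Q'(U)\xi\|\le\re\langle G(U)\xi,\xi\rangle$$
for all unitary tuples $U$ and all $\xi$.

Fix a matrix size and a vector $\xi\ne0$. The function $X\mapsto\re\langle(G+T)(X)\xi,\xi\rangle$ is continuous on the tuples of contractions and pluriharmonic in the interior. It is nonnegative on the unitary tuples, which form the Shilov boundary, and it equals $\re g(0)\|\xi\|^2>0$ at $X=0$. So it is positive at every tuple of strict contractions. At such tuples $F=(G+T)e^\Phi$ is therefore invertible, and Lemma \ref{lem:lift} gives (i).
\end{proof}

\begin{rem}\label{rem:agler}
A further equivalent condition is that $p$ be an \emph{eventual Agler denominator}. This means that, for some $n$, the rational inner function $\tilde p/p$, where $\tilde p=z^n\overline{p(1/\bar z)}$, belongs to the Schur--Agler class. Indeed, (i) implies this by \cite[Theorem 5.2]{GKVW}. Conversely, by \cite{Knese}, the Schur--Agler property gives an identity $|p|^2-|\tilde p|^2=\sum_j(1-|z_j|^2)\|A_j\|^2$ with vector polynomials $A_j$. Its radial derivative on $\T^d$ is $W_{|n|}=\sum_j\|A_j\|^2$, which is (ii). Sum-of-squares obstructions in the real-zero setting go back to \cite{NPT}.
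\end{rem}

\section{Representations of minimal norm}

We now apply Theorem \ref{main} to the extremal problem of the Introduction, and then show that its nonsingularity hypothesis cannot be dropped.

\begin{thm}\label{thm:generic}
A non-constant polynomial $p$, with $p(0)=1$, admits a representation \eqref{eq:repr} with $\|K\|=s(p)^{-1}$ in each of the following cases:
\begin{itemize}
\item[(a)] $d=3$, and $p$ has finitely many zeros in $s(p)\cD^3$, all nonsingular;
\item[(b)] $d$ is arbitrary, and $p$ belongs to a certain open dense subset of the affine space $\{p\colon\deg p\le m,\ p(0)=1\}$, where $m$ is any multidegree with all $m_j\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $s(p)=1$; for (b), note that $s(p)$ depends continuously on $p$. Let $N$ be at least the total degree of $p$. For $z\in\T^d$, write $p(tz)=\det(I-tT)$ with $T$ a diagonal $N\times N$ contraction. The computation \eqref{eq:trace} shows that $W_N\ge0$ on $\T^d$.

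Suppose that the Hessian of $W_N$ at a zero $\zeta$ of $p$ has rank $r\ge d-2$. By the splitting lemma, $W_N=u_1^2+\cdots+u_r^2+\psi(u_{r+1},\ldots,u_d)$ in suitable real-analytic coordinates at $\zeta$, and $\psi\ge0$. A nonnegative analytic germ in at most two variables is a sum of squares of analytic germs \cite{BR}. So condition (iii) holds at $\zeta$. In case (a), the Hessian of $W_{N+1}=W_N+|p|^2$ is nonzero at each zero, and Theorem \ref{main} applies.

For (b), consider those $p$ that have exactly one zero $\zeta$ in $\cD^d$, where $\zeta$ is nonsingular and the Hessian of $W_N$ at $\zeta$ is positive definite for some $N\ge|m|$. Theorem \ref{main} applies to them. We show that they form an open dense subset of $\{s(p)=1\}$.

Let $p$ be such a polynomial. By the proof of Lemma \ref{lem:jets}, no partial derivative of $p$ vanishes at $\zeta$. If $q$ is close to $p$ and $s(q)=1$, then the zeros of $q$ in $\cD^d$ are close to $\zeta$, and no partial derivative of $q$ vanishes there. By Hurwitz's theorem these zeros lie on $\T^d$. They are minima of $W_N(q)$, which has a positive definite Hessian near $\zeta$. So there is exactly one of them. This proves openness.

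For density, let $s(p)=1$, $r<1$, and $p_r(z)=p(rz)$. Let $\zeta\in\T^d$ minimize $|p_r|$ over $\cD^d$, and put
$$\ell=\frac{1+\sum_j\bar\zeta_jz_j}{d+1},\qquad f=\frac{p_r(\zeta)\,\ell}{p_r},\qquad q=p_r-p_r(\zeta)\ell=p_r(1-f).$$
Then $|f|\le|\ell|$ on $\cD^d$ and $f(\zeta)=1$. Hence $\zeta$ is the only zero of $q$ in $\cD^d$. Moreover, $\kappa=\cE f(\zeta)$ is real and $\kappa\ge\cE\ell(\zeta)>0$, so this zero is nonsingular. In angular coordinates centered at $\zeta$, we have $\re(1-f)\ge1-|\ell|\ge c|\theta|^2$ with $c>0$, and
$$W_N(q)=|p_r|^2\Big(N|1-f|^2+2\kappa\re(1-f)+O(|\theta|\,|1-f|)\Big),$$
where the last term does not depend on $N$. For large $N$, this is at least a positive multiple of $|\theta|^2$ near $\theta=0$. Finally, $p_r(\zeta)\to0$ as $r\uparrow1$, so $q/q(0)\to p$.
\end{proof}

The next example shows that part (a) does not extend to four variables.

\begin{ex}\label{ex:motzkin}
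Let $a_j=(2-z_j-z_j^{-1})/4$, which equals $\sin^2(\theta_j/2)$ on the circle, and put
$$r=1-\tfrac16\big(a_1^2a_2+a_1a_2^2+a_3^3-3a_1a_2a_3+a_1^4+a_2^4+a_3^4\big),\qquad p=1-z_4(z_1z_2z_3)^4\,r.$$
Then $p$ is a polynomial and $p(0)=1$. By the arithmetic-geometric mean inequality, $0\le r\le1$ on $\T^3$, and $r=1$ only at $(1,1,1)$. The Poisson integral then shows that $(1,1,1,1)$ is the only zero of $p$ in $\cD^4$. It is nonsingular, since $\partial_4p=-1$ there.

Restrict to the subtorus $z_4(z_1z_2z_3)^4=1$. As $\cE r$ is purely imaginary on $\T^3$, we get
$$W_N=N(1-r)^2+26\,r(1-r).$$
For every $N$, the lowest-order term is a positive multiple of the Motzkin form $\theta_1^4\theta_2^2+\theta_1^2\theta_2^4+\theta_3^6-3\theta_1^2\theta_2^2\theta_3^2$, which is not a sum of squares \cite[Section 6.3]{BCR}. So (iii) fails, and $p$ has no contractive representation. By Remark \ref{rem:agler}, it is not an eventual Agler denominator either.
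\end{ex}

In three variables, a singular zero can produce an obstruction of a different, algebraic, kind. It reflects the classical relation between determinantal representations and divisor classes, but the proof is elementary. Put $w_j=1-z_j$, and introduce the linear coordinates
$$x=-2w_1-2w_2-w_3,\qquad y=2w_1-2w_2,\qquad u=4(w_1+w_2+w_3).$$

\begin{thm}\label{thm:counter}
For all sufficiently small $\epsilon>0$, the polynomial
$$p(z_1,z_2,z_3)=\frac{x^3-xu^2-y^2u+\epsilon u^4}{595+12^4\epsilon}$$
satisfies $p(0)=1$, and its only zero in $\cD^3$ is $(1,1,1)$. It has no representation \eqref{eq:repr}, of any size, with $K$ a contraction.
\end{thm}

\begin{proof}
At $z=0$ we have $(x,y,u)=(-5,0,12)$, so $p(0)=1$. Let $h(w)=x^3-xu^2-y^2u$ and $c(X,Y)=X^3-X-Y^2$. The region $\Omega=\{-1<X<0,\ c>0\}$ is bounded and convex, and its boundary is an oval of the smooth cubic $c=0$. The map $w\mapsto(x/u,y/u)$ takes the standard basis vectors to the points $(-\frac12,\pm\frac12)$ and $(-\frac14,0)$ of $\Omega$. Hence it takes the simplex $\Delta=\{a\in\R^3\colon a_j\ge0,\ \sum a_j=1\}$ into $\Omega$.

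A real line through a point of $\Omega$ crosses the oval transversally twice, and so meets the projective cubic in three distinct real points. Thus, for $a\in\Delta$ and $b\in\R^3\setminus\{0\}$, we have $h(ta+b)=h(a)\prod_{k=1}^3(t+\lambda_k)$ with real $\lambda_k$, at most one of which is zero. By compactness, two of the numbers $|\lambda_k|$ are at least a fixed positive multiple of $|b|$.

If $z\in\cD^3$ and $w\ne0$, then $\re w_j\ge|w_j|^2/2$. So $w=\rho a+ib$ with $a\in\Delta$, $b\in\R^3$, and $\rho\ge|w|^2/2$. Therefore
$$|h(w)|=h(a)\prod_{k=1}^3|\rho+i\lambda_k|\ge c_1\,\rho\,(\rho+|b|)^2\ge c_2|w|^4$$
with positive constants $c_1,c_2$. This proves the assertion about the zeros.

Suppose now that $p=\det(I-KZ_n)$ with $\|K\|\le1$. The polynomial $p(t,t,t)=\det(I-tK)$ has a zero of order exactly $3$ at $t=1$. Unimodular eigenvalues of a contraction are semisimple, so $\dim\ker(I-K)=3$. Taking a Schur complement near $w=0$ and clearing denominators, we obtain a $3\times3$ polynomial matrix $F(w)$ and polynomials $\gamma_1,\gamma_2$ with
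$$\gamma_1\det F=\gamma_2\,p,\qquad F(0)=0,\qquad\gamma_1(0)\gamma_2(0)\ne0.$$
The linear part $F_1$ of $F$ has $\det F_1$ equal to a nonzero multiple of $h$. Regard $F_1$ as a function of $(x,y,u)$, and put $H=\adj F_1(X,Y,1)$. The entries of $H$ have degree at most $2$, and $\det H$ is a nonzero multiple of $c^2$.

Substitute $(x,y,u)=-\epsilon^{-1}c(X,Y)\cdot(X,Y,1)$. Then $p$ becomes zero, and $\gamma_1$ does not, since the origin is in the image. Also $F$ becomes $u\tilde F(X,Y)$, where $\tilde F\equiv F_1(X,Y,1)$ modulo $c$. So $\det\tilde F=0$, and $\adj\tilde F$ has rank at most one. By unique factorization, $\adj\tilde F=\alpha\beta^T$ for some columns $\alpha,\beta$ over $\C[X,Y]$. Hence
$$H\equiv\alpha\beta^T\pmod c.$$

The entries of $\alpha$ are linearly independent modulo $c$. Otherwise a nontrivial combination of the rows of $H$ would be divisible by $c$, and hence zero. The same holds for $\beta$. Now consider the order of the pole at the unique point at infinity of the cubic. The monomials $X^iY^j$, $j\le1$, form a basis of $\C[X,Y]/(c)$, and they have the distinct orders $2i+3j$. So the elements of order at most $2$ are spanned by $1,X$, and those of order at most $3$ by $1,X,Y$. Consequently some $\alpha_i$ and some $\beta_j$ have order at least $3$. But every product $\alpha_i\beta_j\equiv H_{ij}$ has order at most $6$. Thus all $\alpha_i$ and $\beta_j$ have order at most $3$, and may be replaced by polynomials of degree at most one. Then $H=\alpha\beta^T$ identically, which contradicts $\det H\ne0$.
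\end{proof}

Viewed as a polynomial in $d>3$ variables, $p$ still has no contractive representation, as one sees by setting the extra variables to zero. The dilations $p(rz)$, $r<1$, are stable, so they do have contractive representations. By compactness, the smallest size of such a representation tends to infinity as $r\uparrow1$. Hence, for $d\ge3$, the size cannot be bounded in terms of the degree, even for stable polynomials.

\section{Real-zero polynomials and Hermitian determinantal representations}\label{sec:RZ}

\begin{thm}\label{RZ}
Every real-zero polynomial $p\in\R[x_1,\ldots,x_d]$ divides a polynomial $\det(I+x_1A_1+\cdots+x_dA_d)$, where $A_1,\ldots,A_d$ are Hermitian matrices.
\end{thm}

The passage from a field of real covectors to a Hermitian pencil, in the last part of the proof, follows Kummer and Netzer \cite{KN}, who work on a hypersurface without real singularities. Blow-ups were used to separate the roots of hyperbolic polynomials by Kurdyka and Paunescu \cite{KP}. The new ingredient is Lemma \ref{lem:res}, which supplies the covectors on a resolution of an arbitrary hyperbolic hypersurface.

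A complex factor of $p$, normalized to be $1$ at the origin, has only real zeros on each real line through the origin. So it is again a real-zero polynomial. Taking direct sums, we may therefore assume that $p$ is irreducible over $\C$, and that $d\ge2$. Let $h(x,t)$ be the homogenization of $p$. It is monic in $t$, and for real $x$ its roots are real. Let $V\subset\mathbb P^d$ be its complex zero set.

We use Hironaka's theorem \cite{Hironaka} in the following form. There is a finite sequence of blow-ups, starting from $\mathbb P^d$, with the following properties. Each center $Y_i$ is smooth, defined over $\R$, and nowhere dense in the strict transform $V_i$ of $V$. The multiplicity of $V_i$ is locally constant along $Y_i$. The last strict transform $\tilde V$ is smooth.

\begin{lem}\label{lem:res}
Let $\xi\in\tilde V$ lie over the affine chart $x_1=1$. Then, near $\xi$, one has $\im t=\sum_{j=2}^d\rho_j\im x_j$ with real-valued real-analytic functions $\rho_j$.
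\end{lem}

\begin{proof}
Let $\cI$ be the ideal generated by $\im x_2,\ldots,\im x_d$ in the ring of complex-valued real-analytic germs on $\tilde V$ at $\xi$. It suffices to show that $\im t\in\cI$. If some $x_j(\xi)$ is not real, then $\cI$ is the unit ideal. Otherwise $t(\xi)$ is real as well.

Let $\xi_i$ be the image of $\xi$ in $V_i$. We prove inductively that either $\im t\in\cI$, or $\xi_i$ is a real point with the following data. There are local coordinates $(y,s)$ on the ambient manifold, centered at $\xi_i$ and real on real points, and a holomorphic germ $\lambda$, such that
\begin{itemize}
\item[(1)] $V_i$ is defined by a Weierstrass polynomial $P=s^k+a_1(y)s^{k-1}+\cdots+a_k(y)$ whose roots are real for real $y$;
\item[(2)] $\lambda\im y_j\in\cI$ for all $j$, and $\im t-\lambda\im s\in\cI$.
\end{itemize}
For $i=0$ we translate the original coordinates and take $\lambda=1$.

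If $f$ is a convergent power series with real coefficients, then $\im f(y)$ lies in the ideal generated by the $\im y_j$. So (1) and (2) survive real changes of the coordinates $y$, and also the substitution $s\mapsto s+a_1(y)/k$. We may thus assume that $a_1=0$. For real $y$, the sum of the squares of the roots is $-2a_2(y)\ge0$. As this vanishes at $0$, it is $O(|y|^2)$. Hence the roots are $O(|y|)$, and $a_j=O(|y|^j)$. So $V_i$ has multiplicity $k$ at $\xi_i$.

If $\xi_i\notin Y_i$, the next blow-up changes nothing near $\xi_i$. Suppose that $\xi_i\in Y_i$. Then $P$ has order $k$ along $Y_i$, so $\partial_s^{k-1}P=k!\,s$ vanishes on $Y_i$. We choose $y$ so that $Y_i=\{s=y_1=\cdots=y_r=0\}$, and then $a_j\in(y_1,\ldots,y_r)^j$. It follows that $V_{i+1}$ is covered by the charts of the blow-up that correspond to $y_1,\ldots,y_r$. Say that $\xi_{i+1}$ lies in the chart
$$s=y_1s',\qquad y_l=y_1y_l'\quad(2\le l\le r),\qquad y_l=y_l'\quad\text{for all other }l.$$
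There $V_{i+1}$ is defined by $P/y_1^k$. This is monic in $s'$, and its roots are real for real $y'$ (first for $y_1\ne0$, and then by continuity). The identity
$$\im(y_1f)=y_1\im f+\bar f\im y_1$$
shows that (2) holds for $(y',s')$ with $\lambda'=\lambda y_1$.

If some $y_l'(\xi_{i+1})$ is not real, then $\im y_l'$ is a unit. Then $\lambda'\in\cI$, and so $\im t\in\cI$. Otherwise $\xi_{i+1}$ is a real point. We translate the coordinates to it and pass to the Weierstrass factor there, which completes the inductive step.

At the last stage $V_i=\tilde V$ is smooth, so $k=1$. Then $s=0$ on $\tilde V$, and (2) gives $\im t\in\cI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RZ}]
Write $x_0=t$ and $\mathbf x=(x_0,\ldots,x_d)$. Since $h$ is monic in $t$, the charts $x_j=1$, $j\ge1$, cover $V$. Near each $\xi\in\tilde V$, Lemma \ref{lem:res} gives a real-analytic map $\tau$ with values in $\R^{d+1}$ such that
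\begin{equation}\label{eq:tau}
\tau_0x_0+\cdots+\tau_dx_d=0
\end{equation}
and $\tau_0=1$. Namely, in the chart $x_1=1$, take $\tau_j=-\rho_j$ for $j\ge2$ and $\tau_1=-\re(t-\sum\rho_jx_j)$.

Choose a projective embedding of $\tilde V$, and let $\omega$ be the homogeneous coordinates of its Segre product with the map $\mathbf x$. Let $\mathcal R$ be the algebra of functions on $\tilde V$ of the form $F(\omega,\bar\omega)/\|\omega\|^{2l}$, with $F$ real-valued and bihomogeneous of bidegree $(l,l)$. This is the coordinate ring of $\tilde V$ viewed as a nonsingular real affine variety. It contains the real and imaginary parts of $x_i\bar x_j/\|\mathbf x\|^2$, so \eqref{eq:tau} is equivalent to a linear system with coefficients in $\mathcal R$.

The ring of real-analytic germs at $\xi$ is flat over $\mathcal R$. Hence every analytic solution of this system is an analytic combination of solutions over $\mathcal R$, and one of these, $\tau^\xi$, has $\tau^\xi_0(\xi)\ne0$. By compactness, a finite sum $\tau=\sum_\xi\tau_0^\xi\,\tau^\xi$ solves \eqref{eq:tau} over $\mathcal R$ and has $\tau_0>0$ on all of $\tilde V$.

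Write $\tau_j=F_j/\|\omega\|^{2l}$, with $l$ so large that $\tilde V$ is cut out by forms $e_i$ of degree $l$. Adding a large multiple of $\sum|e_i|^2$ to $F_0$, we may assume that $F_0>0$ for all $\omega\ne0$. By the theorem of Quillen \cite{Quillen} and Catlin--D'Angelo \cite{CD}, the coefficient matrix of $\|\omega\|^{2r}F_0$ is then positive definite for large $r$. Let $v$ be a column whose entries form a basis of the forms of degree $l+r$ restricted to $\tilde V$. On $\tilde V$ we have $\|\omega\|^{2r}F_j=v^*B_jv$, with $B_j$ Hermitian and $B_0>0$. Changing the basis, we may take $B_0=I$.

In a local holomorphic trivialization, the function
$$v(\xi')^*\Big(\sum_{j=0}^dx_j(\xi)B_j\Big)v(\xi)$$
is holomorphic in $\xi$ and antiholomorphic in $\xi'$. By \eqref{eq:tau} it vanishes for $\xi'=\xi$, and so it vanishes identically. As $\tilde V$ is irreducible, the vectors $v(\xi')$ span the whole space. Therefore $\sum_jx_j(\xi)B_j$ annihilates the nonzero vector $v(\xi)$. Thus $\det(tI+x_1B_1+\cdots+x_dB_d)$ vanishes on $V$ and is divisible by $h$. It remains to set $t=1$.
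\end{proof}

\begin{rem}
By \cite{OpenAI}, the extra factor in Theorem \ref{RZ} cannot in general be chosen to preserve the hyperbolicity cone. We do not know whether the analog of Theorem \ref{RZ} holds on the polydisk, that is, whether every semi-stable polynomial has a multiple with a contractive representation.
\end{rem}

\end{document}
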